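\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[De Finetti theorems for exchangeable sequences]{De Finetti type theorems for exchangeable $*$-random variables beyond classical and free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu classified the maximal distributional symmetries of infinite sequences of $*$-random variables that are quantum exchangeable, or exchangeable and commuting. We assume exchangeability alone. The maximal symmetry is then one of ten explicit families or a family of quantum reflection groups. We list the latter, apart from one class that arises only for normal generators of composite or infinite order. In particular, the classification is complete for selfadjoint sequences, and every family on the list occurs. It follows that invariance under a single nonclassical magic unitary makes an exchangeable sequence quantum exchangeable.
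\end{abstract}

\maketitle

\section{Introduction}

A sequence $X=(x_i)_{i\geq1}$ of random variables is exchangeable if
$$(x_1,\dots,x_n)\stackrel{d}{=}(x_{\sigma(1)},\dots,x_{\sigma(n)})$$
for all $n$ and all $\sigma\in S_n$. De Finetti proved that classical exchangeable sequences are conditionally independent and identically distributed. Freedman \cite{Fr} proved that they are conditionally Gaussian when $S_n$ is replaced by $O_n$. For noncommuting variables, exchangeability does not single out one rule for computing mixed moments \cite{Ko}, and quantum groups are needed. K\"ostler and Speicher \cite{KS} characterized freeness with amalgamation by invariance under $S_n^+$. Further theorems of this kind are due to Curran \cite{Cu1,Cu2}, to Banica, Curran and Speicher \cite{BCS}, and to Raum and Weber \cite{RW1}.

Liu \cite{L1,L2} asked how many such theorems exist. We use his notion of invariance for infinite sequences \cite[\S2.5]{L2}: an $n\times n$ matrix acts on $x_1,\dots,x_n$, leaves the other variables alone, and must preserve the $*$-distribution of the whole sequence. Let $G_n(X)$ be the largest quantum subgroup of $U_n^+$ with this property, and let $G(X)=(G_n(X))_{n\ge1}$. The main result of \cite{L2}, its Theorem 3, gives nine possible types for $G(X)$ when $X$ is quantum exchangeable, and eight types of groups when the variables commute. Many exchangeable sequences, such as $q$-Gaussians or the generators of a free nilpotent group, are of neither kind.

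\begin{question}
Which families $G(X)$ occur when $X$ is only assumed to be exchangeable?
\end{question}

We write $B_n,C_n$ for the real and complex bistochastic groups, $B_n^+,C_n^+$ for their free versions, and $\bar O_n,\bar U_n$ for the anticommutative twists of $O_n,U_n$ \cite{BBC,B1}. Let $K_n(\J)\subset U_n^+$ be defined by requiring all $u_{ij}$ to be partial isometries. For $m\ge0$, let $K_n(\Z_m)\subset K_n(\J)$ be defined by requiring the $u_{ij}$ to be normal and, if $m\geq1$, to satisfy $u_{ij}^m=u_{ij}u_{ij}^*$. Thus $K_n(\Z_1)=S_n^+$ and $K_n(\Z_2)=H_n^+$. For $\Lambda=\J$ or $\Z_m$, the quantum subgroup $K_n(\Lambda,R)\subset K_n(\Lambda)$ is obtained by requiring the reduced monomials with exponents in a set $R$ to be partial isometries. We call $R$ admissible if it is stable under four elementary moves (Definition \ref{adm}).

\begin{Theorem}\label{main}
Let $X$ be an exchangeable sequence in a $*$-probability space. Exactly one of the following holds.
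\begin{enumerate}
\item $G(X)$ is one of the ten families
$$O_n,\ B_n,\ U_n,\ C_n,\quad O_n^+,\ B_n^+,\ U_n^+,\ C_n^+,\quad \bar O_n,\ \bar U_n.$$
\item $G_n(X)=K_n(\Lambda,R)$ for all $n$, for a unique $\Lambda$ and a unique admissible set $R$.
\item $G_n(X)=\widehat\Gamma_n\rtimes S_n$ for all $n$, where $\Gamma_n=\F_n/(\NN\cap\F_n)$. Here $\NN$ is a unique proper normal subgroup of the free group $\F_\infty$ that is stable under permuting the generators and under sending a generator to $1$.
\item The smallest family $K(\Lambda)$ containing $G(X)$ is $K(\Z_m)$, with $m$ zero or composite. For some divisor $h$ of $m$ with $1<h\ne m$, the powers $u_{ij}^h$ commute with all $u_{kl}u_{kl}^*$, while for large $n$ the $u_{ij}$ do not.
\end{enumerate}
\end{Theorem}

No boundedness, faithfulness or easiness is assumed. We do not list the members of case (4). Section \ref{final} shows that the invariants which suffice in cases (2) and (3) fail there.

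The next theorem says that the list has no superfluous entries, and that every de Finetti type theorem for exchangeable sequences is attached to one of these families.

\begin{Theorem}\label{real}
\begin{enumerate}
\item Every family in cases (1)--(3) equals $G(X)$ for an exchangeable sequence in a tracial $W^*$-probability space. The sequence can be taken selfadjoint if $G_n\subset O_n^+$ for all $n$. Case (4) occurs for every $m$ and $h$ as stated.
\item Let $u$ be a biunitary matrix over a $C^*$-algebra. Among the families $G(X)$ there is a unique one, $(G_n)$, such that an exchangeable sequence is $u$-invariant if and only if it is $G_n$-invariant for all $n$.
\end{enumerate}
\end{Theorem}

In the settings of \cite{L1,L2}, case (4) disappears. Let $H_n^{\pi_k}\subset H_n^+$ be the quantum group of Raum and Weber \cite{RW2} in which all products of at most $k$ generators are partial isometries.

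\begin{Theorem}\label{cases}
Let $X$ be exchangeable.
\begin{itemize}
\item[A.] Selfadjoint case: Suppose $x_i=x_i^*$ and $\varphi((x_1-x_2)^2)\ne0$. The possible families $G(X)$ are exactly
$$O_n,\ O_n^+,\ \bar O_n,\ B_n,\ B_n^+,\ S_n,\ S_n^+,\ H_n^{\pi_k}\ (1\le k\le\infty),$$
and the families $\widehat\Gamma_n\rtimes S_n$ of Theorem \ref{main}(3) whose generators have order two.
\item[B.] Free case: Suppose $X$ is invariant under one magic unitary, of any size, whose entries do not all commute. Then $X$ is quantum exchangeable, and $G(X)$ is $O_n^+$, $B_n^+$, $U_n^+$, $C_n^+$ or some $K_n(\Lambda)$.
\item[C.] Classical case: Suppose the $x_i$ are complex random variables with all moments finite, not almost surely equal. If $x_i=z\eta_i$ in law, with independent symmetric signs $\eta_i$ independent of $z$, then $G_n(X)=\bar O_n$. Otherwise $G(X)$ is $O_n$, $B_n$, $U_n$, $C_n$, $\mathbb T\wr S_n$ or some $\Z_m\wr S_n$ with $m\geq1$.
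\end{itemize}
\end{Theorem}

Part B recovers Liu's nine types from a single quantum symmetry. For a faithful normal state, it gives freeness over the tail algebra by \cite{KS,Cu1}. Part C recovers his eight types, and shows that one more is needed when quantum symmetries of commuting variables are admitted. Theorems \ref{main} and \ref{real} also show that the number of types is no longer finite. Case (3) contains a family for each nontrivial variety of groups, and there are continuum many varieties \cite{Ol}.

The moments of an exchangeable sequence are linear combinations of partitions; the coefficients are Lehner's cumulants \cite{Le}. So the classification of easy quantum groups \cite{BS,RW2,TW} does not apply. Linear categories of partitions have not been classified \cite{GW}, and even the maximality of $S_n$ in $S_n^+$ is open \cite{Mc}. Our main observation is that the variables $x_j$ with $j>n$ allow us to remove a block inside a linear combination. For easy categories, stability under removing blocks is Banica's uniformity \cite{B2}.

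Most of the quantum groups above are known. The semidirect products in case (3) come from \cite{RW1,Ma}, and Proposition \ref{group} adapts their description. The easy members of case (2) include the series of \cite{RW2} and should be compared with the two-colored categories in Mang's thesis \cite{Mang}. We claim no novelty for them as examples. What is new is the exhaustiveness of the list without an easiness assumption, and its realization by sequences.

Section 2 fixes notation, and Section 3 attaches a category to a sequence. Section 4 finds the ten families. Sections 5 and 6 treat quantum reflection groups and prove Theorem \ref{main}. Sections 7 and 8 prove Theorems \ref{real} and \ref{cases}. Section 9 discusses what remains open.

\section{Definitions and Notation}

\subsection{Words and partitions}
A $*$-probability space is a unital $*$-algebra with a state $\varphi$. A \emph{coloring} is a sequence $d\in\{\circ,\bullet\}^k$. A \emph{word} of coloring $d$ is an element $w\in\mathbb N^k$, also written $w_1^{d_1}\cdots w_k^{d_k}$. Its entries are \emph{letters}. Its positions are \emph{legs}, and they are ordered cyclically. We write $w^{-1}$ for $w$ read backwards with the colors switched. With $x^\circ=x$ and $x^\bullet=x^*$, put
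$$\mu_d(w)=\varphi(x_{w_1}^{d_1}\cdots x_{w_k}^{d_k}),\qquad u_{v,w}=u_{v_1w_1}^{d_1}\cdots u_{v_kw_k}^{d_k}.$$
A matrix $u$ is \emph{biunitary} if $(u_{ij})$ and $(u_{ij}^*)$ are unitary. It \emph{fixes} a function $f$ on words if $\sum_vf(v)u_{v,w}=f(w)1$ for all $w$. For $u$ of size $n$, let $u\oplus1$ be its extension by the identity to an $\mathbb N\times\mathbb N$ matrix. Then $X$ is \emph{$u$-invariant} if $u\oplus1$ fixes every $\mu_d$.

Let $\PP(d)$ be the space of functions on words of coloring $d$ that are invariant under permutations of the letters. Exchangeability means that $\mu_d\in\PP(d)$ for all $d$. This space has a basis $T_\pi$ indexed by the partitions of the legs, where $T_\pi$ is the indicator function of $\{w:\ker w\geq\pi\}$. We say that $\pi$ \emph{occurs} in $f$ if its coefficient is nonzero. A word with kernel $\pi$ is a \emph{generic word} of $\pi$, and we often use it to denote $\pi$. The one-block partition is $1_d$.

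\subsection{Uniform categories}
The spaces $\PP(d)$ carry the following operations.
\begin{itemize}
\item The tensor product $(f\otimes g)(vw)=f(v)g(w)$, cyclic rotation, and the adjoint $f^*(w)=\overline{f(w^{-1})}$.
\item The contraction $\cap_N$ of two neighboring legs of opposite colors. On $T_\pi$ it joins their blocks, deletes both legs, and multiplies by $N$ if the joined block disappears. On words with letters $\le N$, this is summation over a common letter $\leq N$ on the two legs.
\item The \emph{removal} $\partial_V$ of a set $V$ of legs. We put $\partial_VT_\pi=T_{\pi\setminus V}$ if $V$ is a block of $\pi$, and $\partial_VT_\pi=0$ otherwise.
\end{itemize}
At the legs $j,j+1$ we have $\cap_N=\cap_0+N(\partial_{\{j,j+1\}}+\partial_{\{j\}}\partial_{\{j+1\}})$.

Put fixed letters on a set of legs, and let the other legs range over the remaining letters. The resulting function is a \emph{slice} of $f$. If the fixed letters have kernel $\sigma$, the slice equals $\sum_{\rho\le\sigma}\big(\prod_{V\in\rho}\partial_V\big)f$. By M\"obius inversion, the slices of $f$ span the same spaces as its iterated removals.

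\begin{definition}
A \emph{uniform category} is a family of subspaces $\C(d)\subset\PP(d)$ that contains the empty partition and $1_{\circ\bullet}$ and is stable under all these operations. We write $\pi\in\C$ for $T_\pi\in\C$.
\end{definition}

Cutting the legs into two intervals turns an element of $\C$ into a matrix. Such operators can be composed, tensored, and applied to elements of $\C$ without leaving $\C$.

Let $\C|_n$ consist of the restrictions to words with letters $\le n$. Let $G_n^\C\subset U_n^+$ be defined by the relations that $u$ fixes $\C|_n$. By Woronowicz's Tannaka--Krein theorem \cite{Wo}, the functions fixed by $G_n^\C$ are exactly those in $\C|_n$. Restriction is injective on $\PP(d)$ when $n$ is at least the length of $d$. Hence the family $(G_n^\C)$ determines $\C$.

\section{Maximal distributional symmetry for exchangeable sequences}

Let $\C(X)$ be the smallest uniform category containing all $\mu_d$. For a biunitary $u$, let $\D(u)$ consist of the elements of the spaces $\PP(d)$ that are fixed by $u\oplus1$.

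\begin{proposition}\label{cat}
$\D(u)$ is a uniform category, and $G_n(X)=G_n^{\C(X)}$ for all $n$.
\end{proposition}
\begin{proof}
Let $u$ have size $n$, and let $f$ have $k$ legs. The entry $(u\oplus1)_{v,w}$ vanishes unless $v$ and $w$ have the same letters $>n$ on the same legs. So $f\in\D(u)$ if and only if $u$ fixes the restrictions of all slices of $f$. Hence $\D(u)$ is stable under removals. Moreover, membership can be tested on the letters $\le N$ for any one $N\ge n+k$.

The functions fixed by the biunitary $u\oplus1_{N-n}$ include $T_{1_{\circ\bullet}}$, and they are stable under tensor product, rotation, adjoint and $\cap_N$. So $\D(u)$ is stable under the first three operations, and $\cap_Nf\in\D(u)$ for $f\in\D(u)$ and all large $N$. Since $\cap_N$ is affine in $N$, the latter holds for all $N$.

Consequently $X$ is $u$-invariant if and only if $\C(X)\subset\D(u)$. As $\C(X)$ is stable under slices, this holds if and only if $u$ fixes $\C(X)|_n$.
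\end{proof}

It remains to classify uniform categories. A partition is \emph{leading in $f$} if it occurs in $f$ and no partition with more blocks does. It is \emph{leading in $\C$} if it is leading in some $f\in\C$.

\begin{lemma}\label{lead}
Let $\C$ be a uniform category.
\begin{enumerate}
\item Removing blocks from a leading partition gives a leading partition. Each block of a leading partition belongs to $\C$.
\item Let $\C'\subset\C$ be a family of subspaces. Suppose that for each leading $\pi$, it contains an element equal to $T_\pi$ plus a combination of coarser partitions. Then $\C'=\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\partial_V$ is injective on the partitions it does not kill, and it lowers their number of blocks by one. If $1_d$ is leading in $f$, then $f$ is a multiple of $T_{1_d}$. This proves (1). For (2), subtract the leading terms of $f\in\C$ and use induction on the number of blocks.
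\end{proof}

\section{The ten families}

We say that $\C$ is of \emph{reflection type} if $1_{\circ\bullet\circ\bullet}\in\C$, and \emph{normal} if $1_{\circ\circ\bullet\bullet}\in\C$.

\begin{lemma}\label{big}
Suppose $1_d\in\C$ has at least three legs. Then $\C$ is of reflection type. If two neighboring legs have the same color, then $\C$ is also normal.
\end{lemma}
\begin{proof}
Contract $1_d$ with its adjoint along all legs but two neighbors. Up to rotation, the result is $1_{\circ\bullet\circ\bullet}$ if their colors differ and $1_{\circ\circ\bullet\bullet}$ if they agree. In the second case, repeat the argument with $1_{\circ\circ\bullet\bullet}$.
\end{proof}

Let $\gamma_1,\gamma_2,\dots$ be anticommuting selfadjoint unitaries with their canonical trace $\tau$, and put $\epsilon(w)=\tau(\gamma_{w_1}\cdots\gamma_{w_k})$. If only blocks of even size occur in $\C$, then the \emph{twist} $\epsilon\,\C=\{\epsilon f:f\in\C\}$ is again a uniform category. Indeed, on words in which each letter appears an even number of times, $\epsilon$ is multiplicative and is unchanged by rotation, reversal and contraction. Moving fixed letters past the others gives a constant sign, so slices are preserved as well.

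\begin{proposition}\label{ten}
Exactly ten uniform categories are not of reflection type. Eight are spanned by the partitions into singletons and pairs, subject to any selection of the following restrictions:
\begin{enumerate}[(i)]
\item there are no singletons;
\item the legs of each pair have different colors;
\item there are no crossings.
\end{enumerate}
The other two are the twists of the categories given by (i) alone and by (i) and (ii).
\end{proposition}
\begin{proof}
These ten families are distinct uniform categories, none of reflection type. Conversely, suppose $\C$ is not of reflection type. Call a block \emph{allowed} if it belongs to $\C$. By Lemmas \ref{lead} and \ref{big}, the blocks of a leading partition are allowed and have at most two legs. Every noncrossing partition with allowed blocks lies in $\C$. If no leading partition has a crossing, we conclude by Lemma \ref{lead}(2).

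Otherwise, removing blocks gives $f\in\C$ in which the crossing pairing of four legs is leading. We may assume that the coloring is $\circ\circ\bullet\bullet$, by rotation and because colors can be changed freely if $1_{\circ\circ}\in\C$. Any other two-block partition occurring in $f$ is leading and noncrossing, so it can be subtracted. Thus $\C$ contains an operator $\Sigma+tD$, where $\Sigma$ is the flip and $D$ is the projection onto the span of the vectors $\delta_a\otimes\delta_a$. We have
$$(\Sigma+tD)^2=1+t(t+2)D,$$
and $D\notin\C$ by Lemma \ref{big}. Hence $t=0$ or $t=-2$.

If $t=0$, legs can be permuted, so $\C$ contains every partition with allowed blocks. If $t=-2$, singletons are not allowed, since contracting $\Sigma-2D$ with one would put a three-block in $\C$. The operator $\Sigma-2D$ and its rotations send $\epsilon T_\pi$ to $-\epsilon T_{\pi'}$, where $\pi'$ is $\pi$ with two neighboring legs exchanged. So $\C$ contains $\epsilon T_\pi$ for every pairing with allowed blocks, and $\epsilon T_\pi$ is $\pm T_\pi$ plus coarser partitions. In both cases Lemma \ref{lead}(2) applies.
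\end{proof}

These are the categories of the ten families in Theorem \ref{main}(1); see \cite{BS,TW,B1}.

\section{Symmetries of reflection type}

In this section and the next, $\C$ is of reflection type.

\subsection{Colors}
Suppose first that $\C$ is normal. Composing with four-blocks, we can join one-block partitions and permute the colors in a block. So there is a unique $m\ge0$ such that $1_d\in\C$ if and only if $\#\circ-\#\bullet\in m\Z$. We put $\Lambda=\Z_m$, with $\Z_0=\Z$, and identify $\circ,\bullet$ with $1,-1$.

Suppose next that $\C$ is not normal. Then $1_d\in\C$ if and only if $d$ is alternating of even length. This follows from Lemma \ref{big}, since contracting the four-block with a singleton or with $1_{\circ\circ}$ gives a block that is not alternating. We let $\Lambda=\J$ be the groupoid $\{\circ,\bullet,\circ\bullet,\bullet\circ\}$ of alternating colorings modulo $\circ\bullet\circ=\circ$ and $\bullet\circ\bullet=\bullet$. Two elements are composable if their concatenation alternates. The units are $\circ\bullet$ and $\bullet\circ$.

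We now allow legs with colors in $\Lambda$. A leg $a^g$ stands for consecutive legs with letter $a$ whose colors have product $g$, and $u_{ij}^g$ is the corresponding product. The one-block partitions in $\C$ identify the different ways of writing $g$. A block is \emph{closed} if its colors are cyclically composable and their product is a unit. The one-block partitions in $\C$ are exactly the closed ones, and they define $K_n(\Lambda)$. Every noncrossing partition with closed blocks lies in $\C$.

A word is \emph{reduced} if no two consecutive legs are composable and carry the same letter. The category $\C$ is stable under:
\begin{itemize}
\item \emph{splitting} a leg into two legs of the same block;
\item \emph{merging} two composable neighbors into one leg, which joins their blocks;
\item \emph{erasing} a leg whose color is a unit, by $\cap_0$, which kills $T_\pi$ if the leg is a singleton;
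\item multiplication by the indicator function $\Omega$ of the cyclically reduced words.
\end{itemize}
For the last item, note that merging followed by splitting multiplies by $\delta_{w_jw_{j+1}}$.

\subsection{Tree partitions}
Let $F$ be the free product of cyclic groups $\langle a\rangle$, one for each letter. They have order $m$ if $\Lambda=\Z_m$ with $m\geq1$, and infinite order otherwise. The \emph{cells} with letter $a$ are the cosets $v\langle a\rangle$ if $\Lambda=\Z_m$, and the pairs $\{v,va\}$ if $\Lambda=\J$. Cells with different letters are regarded as distinct. The incidence graph of the cells and the \emph{vertices} $v\in F$ is a tree.

A word defines a walk starting at $1$. A leg $a^g$ read at $v$ moves to $va^g$, so a unit leg stays at $v$. The leg \emph{occupies} a cell with letter $a$ containing $v$. For $\J$, this is $\{v,va\}$ if $g$ begins with $\circ$, and $\{v,va^{-1}\}$ otherwise. Consecutive legs occupy the same cell exactly when they are composable and carry the same letter.

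\begin{definition}
A partition is a \emph{tree partition} if the walk of its generic word returns to $1$ and the legs of each block occupy a single cell.
\end{definition}

We identify the blocks of a tree partition with their cells. A \emph{leaf} is a block that meets the other blocks in only one vertex. Let $\T$ be the span of the tree partitions.

\begin{lemma}\label{tree}
\begin{enumerate}
\item $\T$ is a uniform category. Its one-block partitions are the closed ones.
\item If every restriction of $\pi$ to one or two of its blocks is a tree partition, then so is $\pi$.
\item Suppose a tree partition has at least two legs and no two neighbors in the same block. Then each leg begins and ends at a vertex shared by two blocks. In particular, there is a leaf, and all legs of a leaf are units.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only removing and merging need comment. Removing the block $a$ corresponds to the endomorphism $a\mapsto1$ of $F$, which sends cells with other letters to cells. Merging legs of the blocks $a$ and $b$ corresponds to $b\mapsto a$. The two cells meet at the vertex between the merged legs, and so they have the same image.

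(2) Suppose two consecutive legs of a block $a$ occupy different cells. Choose such legs with the word $y$ between them as short as possible. Within $y$, each letter occupies one cell. So the reduced expression of $y$ in $F$ has distinct letters. If $y\ne1$ in $F$, keep only $a$ and one letter of this expression. If $y=1$, keep only $a$. In both cases the two legs still occupy different cells, a contradiction.

Thus each block occupies one cell, and the reduced expression of the whole word has distinct letters. It is empty, since each block is closed.

(3) Neighboring legs occupy different cells, which contain the vertex between them. The occupied cells span a finite subtree.
\end{proof}

\subsection{Categories not contained in $\T$}
For $\Lambda=\Z_m$, put $\rho_h=a^0b^ha^0b^{-h}$. This partition is the flip of a leg of color $0$ and a leg of color $h$. So $\rho_h\in\C$ means that the $u_{ij}^h$ commute with all $u_{kl}u_{kl}^*$.

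\begin{proposition}\label{nontree}
If $\C\not\subset\T$, then $\Lambda=\Z_m$ and $\rho_h\in\C$ for some $h\ne0$.
\end{proposition}
\begin{proof}
Choose $f\in\C\setminus\T$ with the smallest number $k$ of legs, colors in $\Lambda$ being allowed. Let $f'$ be the part of $f$ made of non-tree partitions. Removing, merging and erasing preserve $\T$ and lower the number of legs, so they map $f'$ into $\T$.

By Lemma \ref{tree}(2), a partition $\sigma$ occurring in $f'$ has at most two blocks. If it has two, both are closed. In that case no two neighbors lie in the same block. Otherwise merging them would give a non-tree partition, which could be cancelled only by a three-block partition in $f'$. Hence
$$f'=cT_\alpha+c'T_{1_d},\qquad \alpha=abab\cdots ab,$$
and $k\ge4$ if $c\ne0$.

Suppose $c=0$, so that $1_d$ is not closed. No two neighbors are composable, since otherwise we could merge them. If there is a unit leg, erasing it must give a closed block, which forces $k=2$. If there is none, no tree partition has this coloring, by Lemma \ref{tree}(3). In either case the tree partitions occurring in $f$ are noncrossing, so they lie in $\C$. Then $1_d\in\C$, a contradiction.

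So $c\ne0$. Since $\alpha$ is not a tree partition, some leg $t$ has a color $h$ that is not a unit. Then the legs $t\pm1$ occupy different cells. We claim that $k=4$ or there is no unit leg. Let $k\ge6$. If a leg other than $t\pm1$ is a unit, erasing it leaves a two-block non-tree partition that nothing cancels. Otherwise $t+3$ is not a unit, and the same argument with $t+3$ in place of $t$ excludes units at $t\pm1$. This proves the claim.

Thus each tree partition occurring in $f$ is noncrossing or has two neighbors in one block. Subtract those of the first kind and multiply by $\Omega$, which kills those of the second kind. The legs $t-1$ and $t+1$ are composable with each other, because their block is closed. It follows that one of them is composable with $t$. So $\Omega T_{1_d}=0$, and $\C$ contains the indicator function $I$ of the words $abab\cdots ab$ with $a\ne b$.

Contract $I$ with $I^*$ along all legs except $t-1,t,t+1$. Then merge each of the legs $t\pm1$ with its mirror image. We obtain
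$$T_\beta-T_{1_{(e,h,e,h^{-1})}}\in\C,\qquad \beta=a^eb^ha^eb^{h^{-1}},$$
for a unit $e$. If $\Lambda=\Z_m$, the four-block is closed, and so $\rho_h\in\C$. If $\Lambda=\J$, exactly one of the two legs $a^e$ is composable with its neighbors. Erasing that leg turns $\beta$ into a noncrossing partition with closed blocks, and the four-block into a block that is not closed. The latter would lie in $\C$, which is impossible.
\end{proof}

\begin{proposition}\label{group}
The normal uniform categories containing $\rho_1$ correspond bijectively to the normal subgroups $\NN\subset\F_\infty$ that are stable under permuting generators and sending a generator to $1$. Their quantum groups are $\widehat\Gamma_n\rtimes S_n$.
\end{proposition}
\begin{proof}
With $\rho_1$, a unit leg can be carried past any leg. Split one off the leg $s$, carry it to the leg $t$, and merge. This multiplies by $\delta_{w_sw_t}$. Hence, whenever $f\in\C$ and $f(w)\ne0$, the indicator function of $\{v:\ker v=\ker w\}$ lies in $\C$.

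The set of such words $w$ contains each $a^\circ a^\bullet$. It is stable under concatenation, inversion, rotation, cancellation of $a^\circ a^\bullet$, and permutation of letters. By slicing, it is also stable under deletion of a letter. So it is the preimage of a subgroup $\NN$ as stated, and $\C$ consists of all functions in $\PP$ supported on it. Conversely, these functions form a uniform category for each such $\NN$.

The fundamental matrix of $\widehat\Gamma_n\rtimes S_n$ is $g_i\otimes 1_{\{\sigma(j)=i\}}\in C^*(\Gamma_n)\otimes C(S_n)$, where the $g_i$ generate $\Gamma_n$. It fixes exactly the $S_n$-invariant functions supported on words that are trivial in $\Gamma_n$. These form $\C|_n$.
\end{proof}

\section{Universal conditions for categories of tree partitions}

\begin{definition}\label{adm}
A \emph{path} is a coloring $r=(e,g_1,\dots,g_s,e')$ with $s\ge0$, where $e,e'$ are units of $\Lambda$ and the $g_t$ are not. A set $R$ of paths is \emph{admissible} if it is stable under the following moves:
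\begin{itemize}
\item[(M1)] passing to $(e',g_s^{-1},\dots,g_1^{-1},e)$;
\item[(M2)] passing to $(g_1^{-1}g_1,g_2,\dots,g_s,e')$, when $s\geq1$;
\item[(M3)] deleting one $g_t$;
\item[(M4)] replacing $g_{t-1},g_t,g_{t+1}$ by $g_{t-1}g_{t+1}$, when this product exists and is not a unit.
\end{itemize}
We define $K_n(\Lambda,R)\subset K_n(\Lambda)$ by requiring $u_{v,w}$ to be a partial isometry for all reduced words $v,w$ with a common coloring in $R$.
\end{definition}

The geodesic between two distinct cells is the walk of a unique reduced word $a^ezb^{e'}$ whose coloring is a path. We call this path the \emph{relative position} of the two cells. For a path $r$, take $a^ezb^{e'}$ of coloring $r$ with distinct letters, and put
$$\pi_r=a^ezb^{e'}z^{-1}a^ezb^{e'}z^{-1},\qquad \Theta_r=\Omega T_{\pi_r},\qquad R(\C)=\{r:\Theta_r\in\C\}.$$

Splitting the unit legs turns $\Theta_r$ into the indicator function of the words $ww^{-1}ww^{-1}$, with $w$ reduced of coloring $r$. This is the alternating four-block for the biunitary matrix $W=(u_{v,w})$ indexed by these reduced words. If it is fixed, then
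$$\sum_v(W_{vw}W_{vw}^*)^2=1=\sum_vW_{vw}W_{vw}^*,$$
so the entries of $W$ are partial isometries. Conversely, if they are partial isometries, their source projections and their range projections are orthogonal along each row, and the four-block is fixed. Hence $K_n(\Lambda,R)$ is defined inside $K_n(\Lambda)$ by fixing the $\Theta_r$ with $r\in R$.

\begin{theorem}\label{treetype}
The map $\C\mapsto R(\C)$ is a bijection from the uniform categories with colors $\Lambda$ contained in $\T$ onto the admissible sets. Moreover $G_n^\C=K_n(\Lambda,R(\C))$ for all $n$.
\end{theorem}

The proof takes three lemmas.

\begin{lemma}\label{extract}
Let $\C\subset\T$. If two blocks of a leading partition cross, then their relative position $r$ belongs to $R(\C)$.
\end{lemma}
\begin{proof}
Call a partition \emph{special} for $f$ if it is leading in $f$ and has two crossing blocks in relative position $r$. Choose $f\in\C$ with as few legs as possible that has a special partition. Let $\pi$ be any special partition for $f$, with crossing blocks $A,B$.

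(a) \emph{The blocks of $\pi$ are the $s+2$ cells on the geodesic from $A$ to $B$.} The walk occupies all these cells. Any other block could be removed without changing $r$.

(b) \emph{No two neighbors lie in the same block.} Otherwise merge them. The result could be cancelled only by a partition with more blocks than $\pi$, so it would be special for a shorter element.

(c) \emph{No unit leg $j$ can be erased so that $A$ and $B$ still cross.} Suppose it can. The leg $j$ is not a singleton, since each inner cell of the geodesic has a leg that is not a unit. By minimality, $\pi\setminus j$ is cancelled when we erase $j$ in $f$. So another partition $\sigma$ occurs in $f$, with $\sigma\setminus j=\pi\setminus j$ and with $j$ not a singleton. Then $\sigma$ is special too. By (a), the vertex at which $j$ is read lies in at most two blocks. The leg $j$ belongs to one of them in $\pi$ and to the other in $\sigma$. The leg $j+1$ belongs to one of them, which contradicts (b) for $\pi$ or for $\sigma$.

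By (b) and Lemma \ref{tree}(3), the walk stays on the geodesic, and the legs of $A$ and $B$ are units. By (c), the inner cells have no unit legs, so the walk turns around only at $A$ and $B$. Again by (c), these two blocks have exactly two legs each. Hence $\pi=\pi_r$ after a rotation.

Now let $\sigma$ occur in $f$, with $\Omega T_\sigma\ne0$. It is a tree partition with at most $s+2$ blocks, and its generic word is cyclically reduced. Each of the four arcs from one unit leg to the next therefore occupies $s+2$ distinct cells along a geodesic. So each arc runs through all the blocks. Consecutive arcs share an end, whence $\sigma=\pi_r$. Thus $\Omega f$ is a nonzero multiple of $\Theta_r$.
\end{proof}

\begin{lemma}\label{generate}
Let $\pi$ be a tree partition in which any two crossing blocks have relative position in $R(\C)$. Then $\C$ contains an element $f_\pi$, equal to $T_\pi$ plus coarser partitions, whose restriction is fixed by $K_n(\Lambda,R(\C))$ for every $n$.
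\end{lemma}
\begin{proof}
We use induction on the number of legs. If two neighbors lie in the same block, merge them, apply the induction hypothesis, and split. A singleton can likewise be deleted and reinserted. So assume that neither is present. Then each leaf has at least two legs, all of them units.

Choose a leaf $A$, with letter $a$, and two consecutive legs of $A$ such that the word $y=y_1\cdots y_\ell$ between them is as short as possible over all leaves. Every block $B$ meeting $y$ crosses $A$. Otherwise $B$ would lie within $y$. So would all blocks beyond $B$ as seen from $A$, and one of these, or $B$ itself, would be a leaf with a shorter gap.

We claim that $\C$ contains an operator
\begin{equation}\label{move}
\delta_{a'y'}\mapsto\chi(a',y')\,\delta_{y'a'},\qquad \chi\in\{0,1\},\quad \chi(a,y)=1,
\end{equation}
which restricts to an intertwiner of each $K_n(\Lambda,R(\C))$. Given this, let $\pi'$ be $\pi$ with the second chosen leg erased. In $f_{\pi'}$, split the first chosen leg in two and move one copy past $y$ by \eqref{move}. The result vanishes unless $\ker w\ge\pi$, and it equals $1$ at the generic word. So we can take it as $f_\pi$.

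To prove the claim, let $1=v_0,v_1,\dots,v_\ell=1$ be the vertices of the walk $y$, written as reduced expressions. Let $a^ez_tb_t^{e_t}$ be the reduced word joining $A$ to the block of $y_t$. Its coloring $r_t$ lies in $R(\C)$. Put
$$\tilde y=\prod_{t=1}^\ell z_tb_t^{e_t}z_t^{-1}.$$
Each of $v_{t-1}$ and $v_t$ is $z_t$, possibly followed by one leg with letter $b_t$. So splitting the middle leg of the $t$-th factor gives $v_{t-1}y_tv_t^{-1}$. Contracting each $v_t^{-1}v_t$ then gives $y$. These steps define an operator $\Phi$ that sends basis vectors to basis vectors or to zero, with $\Phi\delta_{\tilde y}=\delta_y$.

As an operator, $\Theta_{r_t}$ sends $\delta_{a'zbz^{-1}}$ to $\delta_{zbz^{-1}a'}$ when $a'zb$ is reduced, and it kills the other basis vectors. Composing these operators gives an operator $Q$ that moves $a'$ past all $\ell$ factors. Consider $(\Phi\otimes1)Q(1\otimes\Phi^*)$. A word $y'$ has at most one $\Phi$-preimage that is not killed by $Q$, because the letters of $v_{t-1}$ and $y'_t$ determine the $t$-th factor and $v_t$. This preimage uses only letters of $y'$. So the composite has the form \eqref{move} and is given by the same formula in every dimension.
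\end{proof}

\begin{lemma}\label{which}
$R(\C)$ is admissible. Conversely, every admissible $R$ equals $R(\C)$ for a uniform category $\C\subset\T$ with colors $\Lambda$.
\end{lemma}
\begin{proof}
Let $u$ be the fundamental matrix of $G_n^\C$, with $n$ large. Since $\C\subset\D(u)$, the reduced monomials in $u\oplus1$ with coloring in $R(\C)$ are partial isometries. Taking adjoints gives (M1). A leg carrying the letter $n+1$ in both words contributes the factor $1$. Such a leg in position $t$ gives (M3) and (M4). At the left end it gives (M2), because $u_{ij}^gM$ is a partial isometry if and only if $u_{ij}^{g^{-1}g}M$ is.

Conversely, let $\C\subset\T$ be generated by the closed one-block partitions and the $\Theta_{r'}$ with $r'\in R$. Given $r=(e,g_1,\dots,g_s,e')\notin R$, we construct $u$ with $\C\subset\D(u)$ and $\Theta_r\notin\D(u)$.

Let $w=a^ezb^{e'}$, where $z=c_1^{g_1}\cdots c_s^{g_s}$ and the letters are distinct. Let $A,B$ be its end cells, and let $F_0\subset F$ be generated by its letters. Choose a $C^*$-algebra containing $F_0$ as a group of unitaries, together with projections $P_C$ indexed by the cells of $F_0$ with letter $a$ or $b$, such that:
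\begin{itemize}
\item $vP_Cv^{-1}=P_{vC}$ for $v\in F_0$;
\item $P_C$ and $P_{C'}$ commute exactly when $\{C,C'\}$ is not a translate of $\{A,B\}$.
\end{itemize}
One can use the group algebra of the semidirect product of a right-angled Coxeter group by $F_0$. Let $P,P'$ be the projections of the cells occupied by the words $a^\circ$ and $b^\circ$. On the letters $c_1,\dots,c_s,a,a',b,b'$, put
$$u=\operatorname{diag}(c_1,\dots,c_s)\oplus\begin{pmatrix}Pa&(1-P)a\\(1-P)a&Pa\end{pmatrix}\oplus\begin{pmatrix}P'b&(1-P')b\\(1-P')b&P'b\end{pmatrix}.$$
Then $u\oplus1$ satisfies the relations of $K(\Lambda)$.

For a word $v$, let $\hat v$ be obtained by dropping primes and deleting all letters outside the above list. A nonzero monomial $(u\oplus1)_{v,v'}$ is a product of projections $P_C$ or $1-P_C$, with $C$ occupied by $\hat v$, times an element of $F_0$. In particular $u_{w,w}=P_AP_Bz$, which is not a partial isometry. So $\Theta_r\notin\D(u)$.

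Suppose that $v$ is reduced with coloring in $R$ and that $(u\oplus1)_{v,v'}$ is not a partial isometry. Then $\hat v$ occupies both cells of a translate of $\{A,B\}$. By (M1), we may assume that a leg in the translate of $A$ precedes a leg in the translate of $B$, with no leg in either cell between them. Let $y$ be the part of $v$ strictly between these legs. By (M1) and (M2), the coloring of $y$, flanked by $e$ and $e'$, lies in $R$. Also $\hat y=z$ in $F_0$. So deleting from $y$ all letters other than the $c_t$ gives $z$ in $F$.

Now deleting one leg from a reduced expression and reducing again removes a segment of legs, and possibly multiplies the two legs next to that segment. This is a composition of moves (M3) and (M4). Hence $r\in R$, a contradiction. Therefore $\C\subset\D(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{treetype}]
By Lemmas \ref{extract}, \ref{generate} and \ref{lead}(2), the elements $f_\pi$ span $\C$. Hence $G_n^\C=K_n(\Lambda,R(\C))$, and $R(\C)$ determines $\C$. Lemma \ref{which} identifies the range.
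\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\C=\C(X)$, as in Proposition \ref{cat}. If $\C$ is not of reflection type, Proposition \ref{ten} gives (1). If it is of reflection type and $\C\subset\T$, Theorem \ref{treetype} gives (2).

Otherwise $\Lambda=\Z_m$ and the set $\{h:\rho_h\in\C\}$ has a nonzero element, by Proposition \ref{nontree}. This set is a subgroup, by its description in terms of commutation. If it is all of $\Z_m$, Proposition \ref{group} gives (3), and $\NN$ is proper because $m\neq1$. If not, we are in case (4). The cases exclude each other, since $\rho_h\notin\T$ for $h\ne0$.
\end{proof}

\begin{remark}
For $\Lambda=\Z$, the admissible set generated by $r=(0,1,1,0)$ omits $(0,2,0)$. Joining the two inner blocks of $\pi_r$ gives a partition that occurs in $\Theta_r$. By Lemma \ref{extract}, it does not belong to the category. So case (2) contains families that are not easy.
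\end{remark}

\section{Proof of Theorem \ref{real}}

\begin{proposition}\label{occur}
Every uniform category $\C$ equals $\C(X)$ for an exchangeable sequence in a tracial $W^*$-probability space. The sequence can be taken selfadjoint if $1_{\circ\circ}\in\C$.
\end{proposition}
\begin{proof}
For $O_n^+$ and $U_n^+$, take free semicircular and free circular elements. For $O_n$ and $U_n$, take $\gamma_i$ and $\gamma_{2i-1}+\sqrt{-1}\gamma_{2i}$. Adding $1$ to these four sequences gives the bistochastic families. Tensoring the last two with $\gamma_i$ multiplies their moments by $\epsilon$ and gives the twists. In each case, Wick's formula puts the moments in the intended category. The singletons, pairs and crossings occurring in moments of order at most four exclude the smaller categories of Proposition \ref{ten}.

Now let $\C$ be of reflection type. Let $\mathcal E$ be the class of exchangeable sequences $a=(a_j)$ in tracial $W^*$-probability spaces with $1\le a_j^*a_j\le2$. Call $f\in\PP(d)$ \emph{cyclic} if it is invariant under the rotations preserving $d$. If $1_{\circ\circ}\in\C$, we require the $a_j$ to be selfadjoint and ignore colors throughout.

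\emph{Step 1: the moment functions $\mu_d^a$, $a\in\mathcal E$, span the cyclic elements of $\PP(d)$.} They are cyclic by traciality. Let $d$ have $k\geq1$ legs, and let $w_\pi$ be generic words. Suppose $\sum_\pi q_\pi\mu_d^a(w_\pi)=0$ for all $a\in\mathcal E$. Take independent random matrices $a_j$, equal to $M_l$ with probability $t_l$ for $0\le l\le k$. The resulting identity is polynomial in $t_1,\dots,t_k$ and in the real coordinates of the $M_l$. It holds on an open set, hence everywhere. Put $M_0=0$ and take the coefficient of $t_1\cdots t_b$. This gives
$$\sum_{|\pi|=b}q_\pi\sum_{\substack{w\in\{1,\dots,b\}^k\\ \ker w=\pi}}\operatorname{tr}(M_{w_1}^{d_1}\cdots M_{w_k}^{d_k})=0.$$
The only linear relations among traces of monomials that hold for matrices of all sizes are those coming from cyclic rotation. So we may replace the trace by $f(w)$, for any cyclic $f$. Hence $\sum_\pi q_\pi f(w_\pi)=0$, which proves the assertion.

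\emph{Step 2: the cyclic elements of $\C$ generate $\C$.} Given $f\in\C$ with $k\geq1$ legs, tensor it with an alternating block $V$ of $2k$ legs. Sum over the rotations preserving the coloring. The sum is cyclic, and $\partial_V$ maps it to $f$.

\emph{Step 3: averaging.} Let $u$ be the fundamental matrix of $G_N^\C$. Its Haar state $\int$ is a trace. For $a\in\mathcal E$ and $i\le N$, put $y_i=\sum_{j\le N}a_j\otimes u_{ji}$. The $u_{ji}$ are partial isometries with orthogonal ranges. So
$$y_i^*y_i=\sum_ja_j^*a_j\otimes u_{ji}^*u_{ji}$$
lies between $1$ and $2$. The moment function of $y$ is $w\mapsto\sum_v\mu_d^a(v)\int u_{v,w}$. This is the image of $\mu^a_d$ under a linear projection onto $\C(d)|_N$.

Let $N\to\infty$ along a fixed ultrafilter and apply the GNS construction. We obtain a sequence $y(a)\in\mathcal E$ with moments in $\C$. If $f\in\C$ is a linear combination of moment functions $\mu_d^a$, then it is the same combination of the $\mu_d^{y(a)}$. By Steps 1 and 2, there are sequences $y^{(1)},y^{(2)},\dots\in\mathcal E$ whose moments lie in $\C$ and generate it.

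\emph{Step 4: one sequence.} Let $x_i=\bigoplus_{\nu\ge1}2^{-\nu}y_i^{(\nu)}$, where the $\nu$-th summand has trace $2^{-\nu}$. Then $\C(X)\subset\C$. On the $\nu$-th summand, $x_j^*x_j$ has spectrum in $[4^{-\nu},2\cdot4^{-\nu}]$. These intervals are disjoint. So, for any $j$, the projection onto that summand is a norm limit of polynomials in $x_j^*x_j$. Taking $j$ different from the letters of the word, we see that each moment function of $y^{(\nu)}$ is a limit of linear combinations of slices of moments of $X$. The spaces $\C(X)(d)$ are finite-dimensional, so it belongs to $\C(X)$. Thus $\C(X)=\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
For cases (1)--(3), combine Proposition \ref{occur} with Proposition \ref{ten}, Theorem \ref{treetype} and Proposition \ref{group}. For case (4), let $\T(m,h)$ be spanned by the partitions whose blocks are closed in $\Z_m$ and which become tree partitions when the colors are reduced modulo $h$. By Lemma \ref{tree}(1), this is a uniform category with colors $\Z_m$. It contains $\rho_h$ but not $\rho_1$, so it falls under case (4).

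For the second assertion, $X$ is $u$-invariant if and only if $\C(X)\subset\D(u)$. So we can take $G_n=G_n^{\D(u)}$. By Proposition \ref{occur}, a uniform category is determined by the sequences whose moments it contains. This gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{cases}}

\begin{proof}[Proof of A]
The coefficient of $1_{\circ\circ}$ in $\mu_{\circ\circ}$ is $\frac12\varphi((x_1-x_2)^2)\neq0$. If the double singleton also occurs, then a removal puts the singleton in $\C(X)$. In either case $1_{\circ\circ}\in\C(X)$. This leaves five of the ten families, and it forces $m\in\{1,2\}$ in the reflection case. So case (4) is absent.

For $m=1$, the only path is $(0,0)$. A product of two projections is a partial isometry exactly when they commute. So the two admissible sets give $S_n^+$ and $S_n$.

For $m=2$, the admissible sets are the sets $R_k$ of paths with at most $k$ legs, $1\le k\le\infty$. Clearly $H_n^{\pi_k}\subset K_n(\Z_2,R_k)$. For the converse, consider the uniform category generated by the tree partitions $ww^{-1}ww^{-1}$, where $w$ has at most $k$ legs and distinct letters. These partitions define $H_n^{\pi_k}$. The category contains $\Theta_r$ for $r\in R_k$. For a longer path $r$, it lies in $\D(u)$ for the matrix $u$ of Lemma \ref{which}, since a word with at most $k$ legs cannot occupy a translate of $\{A,B\}$. So its admissible set is $R_k$, and equality follows from Theorem \ref{treetype}.

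All these families occur by Theorem \ref{real}. The realizing sequences satisfy the hypothesis of A, since a constant sequence has only the finest partitions in its moments, and its category omits $1_{\circ\circ}$.
\end{proof}

\begin{proof}[Proof of B]
Let $u$ be the magic unitary. The category $\D(u)$ contains all one-block partitions, so its colors are $\Z_1$, and all partitions are tree partitions. The entries of $u$ do not all commute, so $R(\D(u))=\emptyset$. By Theorem \ref{treetype}, $\D(u)$ is the span of the noncrossing partitions. It contains $\C(X)$, so $X$ is quantum exchangeable.

A crossing partition occurs in each $\Theta_r$ and in each $T_{\rho_h}$. So only the four free families and the $K_n(\Lambda,\emptyset)=K_n(\Lambda)$ remain in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of C]
By de Finetti's theorem, $\mu_d=\sum_\pi\E[\kappa_\pi]T_\pi$, where the $\kappa_\pi$ are the conditional cumulants of $x=x_1$ given the tail algebra $\mathcal B$. Let $v$ be the conditional variance. The crossing pairing occurs in $\mu_{\circ\circ\bullet\bullet}$ with coefficient $\E[v^2]>0$. This excludes the four free families.

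Suppose $\C(X)$ is of reflection type. The crossing pairing is not a tree partition for $\J$, so $\Lambda=\Z_m$ by Proposition \ref{nontree}. The blocks of a leading partition are closed, so every nonzero element of $\C(X)$ has total color $0$. By removal, every block that occurs is closed. Subtracting noncrossing partitions from $\mu_{\circ\circ\bullet\bullet}$ now shows that the flip lies in $\C(X)$. Proposition \ref{group} applies with $\F_\infty/\NN$ abelian. Stability under deleting generators gives $\F_\infty/\NN=\bigoplus\Z_m$, which yields the wreath products.

Suppose $\C(X)$ is one of the two twists. Then no singleton occurs, so $\E[x|\mathcal B]=0$. The coefficient of the four-block is $-2$ times that of the crossing. Since
$$\kappa(x,x,\bar x,\bar x)=\E[|x|^4|\mathcal B]-2v^2-|\E[x^2|\mathcal B]|^2,$$
this means $\E|x|^4=\E|\E[x^2|\mathcal B]|^2$. So $x^2$ is $\mathcal B$-measurable, and $x_i=z\eta_i$ in law.

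Conversely, the moment functions of $z\eta_i$ are scalar multiples of those of $\gamma_i\otimes\gamma_i$. So they lie in the category of $\bar O_n$. Both the crossing and a pair $\circ\circ$ occur in $\mu_{\circ\circ\bullet\bullet}$, with coefficient $\E|z|^4>0$. Hence $G_n(X)=\bar O_n$.
\end{proof}

\section{Concluding remarks}\label{final}

In cases (2) and (3), the leading partitions determine the category. One might expect this for all categories of reflection type, but it fails in case (4).

Multiplication by $\epsilon$ does not change the words on which an element of $\T(6,3)$ is nonzero. So $\T(6,3)$ and its twist have the same leading partitions. The twist also falls under case (4), because $\epsilon T_\pi=T_\pi$ when $\pi$ is a block of even size or some $\rho_h$. Now consider
$$\pi=c^3\,b\,d^3\,b^{-1}c^{-3}\,b\,d^{-3}\,b^{-1}\in\T(6,3).$$
The sign $\epsilon$ is $-1$ on its generic word and $+1$ when $c=d\ne b$. So the partition obtained by joining $c$ and $d$ occurs in $\epsilon T_\pi$. It is not a tree partition modulo $3$, and therefore $\epsilon\T(6,3)\ne\T(6,3)$. A list for case (4) must thus include twists as well as combinatorial data. We leave this open.

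Our proofs use the variables $x_j$ with $j>n$ in an essential way. The introduction of \cite{L2} also uses the weaker requirement that only $(x_1,\dots,x_n)$ be invariant. That is a different classification problem: multiplying a sequence by one independent symmetric sign makes every finite tuple invariant under $-1$, which need not preserve the distribution of the whole sequence. We do not treat it. For the same reason, Theorem \ref{cases}B does not settle the maximality of $S_n$ in $S_n^+$. It shows that an intermediate quantum group would give no new de Finetti theorem in the sense considered here.

\end{document}
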